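\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cBr}{\mathcal{B}^r}
\newcommand{\cSI}{\mathcal{S}_\mathrm{I}}
\newcommand{\cSeq}{\mathcal{S}_\mathrm{eq}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A note on the work balance for quasi-static processes\\
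in translation-invariant quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
Jak\v si\'c, Pillet and Tauber characterized the slowly driven, translation
invariant quantum spin systems that follow their instantaneous equilibrium
states, and showed that this behavior excludes approach to equilibrium. We give
a short proof of both results. The dynamical input is reduced to an energy
balance and an entropy inequality, each obtained by dividing a finite-volume
relation by the volume. We use neither the generator of the infinite-volume
dynamics nor a rate of convergence in the thermodynamic limit. The exclusion
theorem needs only the energy balance, and holds without the uniqueness and
regularity hypotheses of the original statement.
\end{small}

%======================
\section{Introduction}
%======================

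This note gives a new proof of the main results of~\cite{JPTb}, which concern a
quantum spin system on $\zz^d$ driven along a path $\tau\mapsto\Psi_\tau$ of
translation invariant interactions. Theorem~4.7 of that paper states that three
ways of following the equilibrium states $\nu_\tau$ of $\Psi_\tau$ in the
adiabatic limit are equivalent, and that each forces the specific entropy
$s(\nu_\tau)$ to be constant. Theorem~4.8 concludes that, trivial cases aside,
$\nu_1$ cannot be reached from $\nu_0$ both in this way and by relaxation under
the dynamics of $\Psi_1$.

Both theorems assume that $\nu_\tau$ is the only equilibrium state of
$\Psi_\tau$ and that the pair $(\nu_\tau,\Psi_\tau)$ is \emph{regular}, meaning
that the specific relative entropy exists and satisfies
\begin{equation}
s(\mu|\nu_\tau)=P(\Psi_\tau)+\mu(E_{\Psi_\tau})-s(\mu)
\label{eq:regular}
\end{equation}
for every translation invariant state $\mu$. A recent example of
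Wesle~\cite{Wes} shows that uniqueness does not imply regularity.

Our proof is built around the following work balance. If $\rho_{T,\tau}$ is the
actual state at stage $\tau$ of a process of duration $T$ started in $\nu_0$,
then
\[
\int_0^\tau(\rho_{T,\sigma}-\nu_\sigma)(\partial_\sigma E_{\Psi_\sigma})\,\dd\sigma
=(\rho_{T,\tau}-\nu_\tau)(E_{\Psi_\tau})+s(\nu_\tau)-s(\nu_0).
\]
The entropy of the evolved state does not occur here. If $\rho_{T,\tau}\to\nu_\tau$
for all $\tau$, then only $s(\nu_\tau)=s(\nu_0)$ survives in the limit, and this
is all that the exclusion theorem requires. The equivalence theorem needs one more
fact, $s(\rho_{T,\tau})\ge s(\nu_0)$, which follows from subadditivity.

Section~\ref{sec:earlier} describes the earlier proofs and lists the textbook
facts that we use. The two theorems are derived in Section~\ref{sec:structural}
from two propositions on the dynamics, which are proved in full in
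Section~\ref{sec:proofs}. Like~\cite[Section~4]{JPTb}, we treat spin systems at
inverse temperature $\beta=1$. The notation is that of~\cite{JPTb} and is
explained in Appendix~\ref{app:glossary}.

%======================
\section{Earlier proofs and equilibrium theory}
\label{sec:earlier}
%======================

\noindent{\bf The original proof.}
Once the dynamics is constructed, the argument of~\cite{JPTb} rests on four
results.
\begin{enumerate}[(a)]
\itemsep0em
\item Conservation of the specific entropy. It is deduced from the autonomous
case~\cite[Theorem~5]{LR} by a product formula, whose proof requires the
continuity of the dynamics with respect to the interaction.
\item An energy balance. It is obtained by differentiating in infinite volume,
and relies on the analysis in~\cite{JPTa} of the unbounded generator
$\delta_\Phi$: specific energies belong to its domain, and
$\delta_\Phi(E_\Phi)$ vanishes in translation invariant states.
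\item Differentiability of the pressure at interactions with a unique
equilibrium state~\cite[Theorem~3]{LR}.
\item Strict increase of the entropy in the approach to
equilibrium~\cite[Theorem~2.20]{JPTa}.
\end{enumerate}
We quote none of these. A single Ces\`aro average, Lemma~\ref{lem:average},
yields the energy balance and the half of~(a) that we need. The vanishing of a
derivative at a minimum replaces~(c), and a comparison of two energies
replaces~(d). We keep from~\cite{JPTb} the idea of combining the energy balance
with the derivative of the pressure, as well as the compactness argument for
(ii)$\Rightarrow$(iii) in Theorem~\ref{thm:main}.

\medskip
\noindent{\bf Conservation laws from finite volume.}
The idea of using the unitary invariance of the entropy in a box, and averaging
over the position of the box, is due to Lanford and Robinson~\cite{LR}. They
construct auxiliary translation invariant states and appeal to semicontinuity.
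Wreszinski~\cite{Wre} and Jak\v si\'c, Pillet and
Szczepanek~\cite[Theorem~3.1]{JPSb} pass to the limit by means of Lieb--Robinson
bounds. The latter paper treats both entropy and energy for autonomous dynamics,
and is the closest to our Proposition~\ref{prop:laws}. It assumes a spatial decay
that interactions in $\cBr$ need not have. Our argument requires neither
auxiliary states nor propagation bounds. Finally, the variational comparison in
the proof of Theorem~\ref{thm:nogo} is the energy form of an entropic bound found
in~\cite{JPTa,JPSa}.

\medskip
\noindent{\bf Equilibrium theory.}
Besides the subadditivity of the von Neumann entropy of density matrices, we use
three classical facts. All three also underlie~\cite{JPTb}.
\begin{enumerate}[label=(E\arabic*)]
\itemsep0em
\item The specific entropy $s$ exists and is upper semicontinuous on the
weak$^\ast$ compact set $\cSI$ \cite[Proposition~6.2.38]{BR}.
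\item For $\Phi\in\cBr$, one has
$P(\Phi)=\max_{\mu\in\cSI}\,(s(\mu)-\mu(E_\Phi))$ \cite[Theorem~6.2.40]{BR}.
By definition, $\cSeq(\Phi)$ is the set of maximizers.
\item Two interactions in $\cBr$ are physically equivalent if and only if they
have a common equilibrium state~\cite[Theorem~III.4.2]{Isr}.
\end{enumerate}
The last one serves only to rephrase the hypothesis of Theorem~\ref{thm:nogo}.

%======================
\section{Structural theory}
\label{sec:structural}
%======================

\subsection{Setup}

Let $\Phi:[0,1]\to\cBr$ be continuous. For an arbitrary finite set
$\Lambda\in\cF$, the equations
\[
\partial_\tau\alpha_{\Phi,\Lambda}^{\sigma\to\tau}(A)
=\alpha_{\Phi,\Lambda}^{\sigma\to\tau}(\ii[H_\Lambda(\Phi_\tau),A]),
\qquad\alpha_{\Phi,\Lambda}^{\sigma\to\sigma}(A)=A,
\]
define automorphisms of $\fA$. Each is the conjugation by a unitary element of
$\fA_\Lambda$, and
\begin{equation}
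\alpha_{\Phi,\Lambda}^{\sigma\to\tau}\circ\varphi^x
=\varphi^x\circ\alpha_{\Phi,\Lambda-x}^{\sigma\to\tau},\qquad x\in\zz^d.
\label{eq:cov}
\end{equation}
We write $\lim_\Lambda$ for the limit along the family $\cF$ of \emph{all} finite
sets, directed by inclusion. The first proposition is the standard construction
of the dynamics.

\begin{prop}\label{prop:dyn}
The norm limit
$\alpha_\Phi^{\sigma\to\tau}(A)=\lim_\Lambda\alpha_{\Phi,\Lambda}^{\sigma\to\tau}(A)$
exists for every $A\in\fA$ and $\sigma,\tau\in[0,1]$.
\end{prop}

The limit is a $\ast$-automorphism with inverse $\alpha_\Phi^{\tau\to\sigma}$,
and by~\eqref{eq:cov} it commutes with translations. The second proposition
contains everything else that we need to know about it. A dot denotes the
derivative along the path.

\begin{prop}\label{prop:laws}
Let $\omega\in\cSI$, $\tau\in[0,1]$ and
$\omega_\tau=\omega\circ\alpha_\Phi^{0\to\tau}$.
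\begin{enumerate}[(1)]
\itemsep0em
\item If $\Phi\in C^1([0,1],\cBr)$, then
$\displaystyle\omega_\tau(E_{\Phi_\tau})-\omega(E_{\Phi_0})
=\int_0^\tau\omega_\sigma(E_{\dot\Phi_\sigma})\,\dd\sigma$.
\item $s(\omega_\tau)\ge s(\omega)$.
\end{enumerate}
\end{prop}

\subsection{Main results}

\begin{defn}
A \emph{path} $\lb\nu,\Psi\rb$ consists of a map $\Psi\in C^1([0,1],\cBr)$ and an
arbitrary choice of states $\nu_\tau\in\cSeq(\Psi_\tau)$, $\tau\in[0,1]$. For
$T>0$ and $\mu\in\cSI$ we set
\[
\rho_{T,\tau}=\nu_0\circ\alpha_{T\Psi}^{0\to\tau},\qquad
E_\tau=E_{\Psi_\tau},\qquad
F_\tau(\mu)=P(\Psi_\tau)+\mu(E_\tau)-s(\mu).
\]
\end{defn}

By (E1) and (E2), the excess free energy $F_\tau$ is lower semicontinuous,
non-negative, and vanishes exactly on $\cSeq(\Psi_\tau)$. Since
$F_\tau(\nu_\tau)=0$, it can also be written as
\begin{equation}
F_\tau(\mu)=(\mu-\nu_\tau)(E_\tau)+s(\nu_\tau)-s(\mu).
\label{eq:F}
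\end{equation}

\begin{thm}\label{thm:main}
Given a path $\lb\nu,\Psi\rb$, consider the properties:
\begin{enumerate}[(i)]
\itemsep0em
\item $\lim_{T\to\infty}\rho_{T,\tau}(\dot E_\tau)=\nu_\tau(\dot E_\tau)$ for
Lebesgue almost every $\tau\in[0,1]$.
\item $\lim_{T\to\infty}F_\tau(\rho_{T,\tau})=0$ for every $\tau\in[0,1]$.
\item $\lim_{T\to\infty}\rho_{T,\tau}=\nu_\tau$ in the weak$^\ast$ topology for
every $\tau\in[0,1]$.
\item $s(\nu_\tau)=s(\nu_0)$ for every $\tau\in[0,1]$.
\end{enumerate}
One always has {\rm(iii)$\Rightarrow$(i)$\Rightarrow$(ii)} and
{\rm(iii)$\Rightarrow$(iv)}. If $\cSeq(\Psi_\tau)=\{\nu_\tau\}$ for all $\tau$,
then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent, and each of them
implies~{\rm(iv)}.
\end{thm}

Property~(iii) is the \emph{path adiabatic theorem} of~\cite{JPTb}. Under the
regularity hypothesis~\eqref{eq:regular} we have
$F_\tau(\rho_{T,\tau})=s(\rho_{T,\tau}|\nu_\tau)$, and~(ii) is the
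\emph{entropic path adiabatic theorem}. Thus Theorem~\ref{thm:main}
contains~\cite[Theorem~4.7]{JPTb}.

\begin{proof}
By~(E2), the function $p(\tau)=P(\Psi_\tau)$ satisfies
$|p(\tau)-p(\sigma)|\le\|E_\tau-E_\sigma\|$. It is therefore Lipschitz, and is the
integral of its almost everywhere defined derivative. For fixed $\tau$, the
function $\sigma\mapsto F_\sigma(\nu_\tau)=p(\sigma)+\nu_\tau(E_\sigma)-s(\nu_\tau)$
has a minimum at $\sigma=\tau$. Hence $\dot p(\tau)=-\nu_\tau(\dot E_\tau)$ at
every interior point where $p$ is differentiable. This gives the first of the two
relations
\[
-\int_0^\tau\nu_\sigma(\dot E_\sigma)\,\dd\sigma=p(\tau)-p(0),\qquad
\int_0^\tau\rho_{T,\sigma}(\dot E_\sigma)\,\dd\sigma=\rho_{T,\tau}(E_\tau)-\nu_0(E_0).
\]
The second is Proposition~\ref{prop:laws}(1) for $\Phi=T\Psi$, divided by $T$.
Adding them and inserting $p(\sigma)=s(\nu_\sigma)-\nu_\sigma(E_\sigma)$, we
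obtain the work balance
\begin{equation}
W_T(\tau):=\int_0^\tau(\rho_{T,\sigma}-\nu_\sigma)(\dot E_\sigma)\,\dd\sigma
=(\rho_{T,\tau}-\nu_\tau)(E_\tau)+s(\nu_\tau)-s(\nu_0).
\label{eq:work}
\end{equation}
Clearly (iii) implies (i). By bounded convergence, (i) implies that
$W_T(\tau)\to0$ for every $\tau$.

\medskip\noindent(iii)$\Rightarrow$(iv). Let $T\to\infty$ in~\eqref{eq:work}.

\medskip\noindent(i)$\Rightarrow$(ii). Proposition~\ref{prop:laws}(2) gives
$s(\rho_{T,\tau})\ge s(\nu_0)$. Comparing~\eqref{eq:F} with~\eqref{eq:work}, we
find $0\le F_\tau(\rho_{T,\tau})\le W_T(\tau)\to0$.

\medskip\noindent(ii)$\Rightarrow$(iii), assuming uniqueness. By lower
semicontinuity, every limit point of $\rho_{T,\tau}$ as $T\to\infty$ is a zero of
$F_\tau$, and so equals $\nu_\tau$. Since $\cSI$ is compact, (iii) follows.
\end{proof}

\subsection{Adiabaticity excludes approach to equilibrium}

Let $\cS_+(\nu_0,\Psi_1)$ be the set of weak$^\ast$ limit points, as
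$T\to\infty$, of the time averages
$T^{-1}\int_0^T\nu_0\circ\alpha_{\Psi_1}^t\,\dd t$. These are the states reached
after a sudden change of the interaction from $\Psi_0$ to $\Psi_1$. The next
result is~\cite[Theorem~4.8]{JPTb}, with uniqueness and regularity removed from
the hypotheses.

\begin{thm}\label{thm:nogo}
Let $\lb\nu,\Psi\rb$ be a path such that $\Psi_0$ and $\Psi_1$ are not physically
equivalent. If it satisfies the path adiabatic theorem, then
$\nu_1\notin\cS_+(\nu_0,\Psi_1)$.
\end{thm}

\begin{proof}
Let $\nu_+\in\cS_+(\nu_0,\Psi_1)$. For $t>0$, Proposition~\ref{prop:laws}(1)
applied to the constant interaction $t\Psi_1$ gives
$\nu_0\circ\alpha_{\Psi_1}^t(E_1)=\nu_0(E_1)$. Hence $\nu_+(E_1)=\nu_0(E_1)$. By
Theorem~\ref{thm:main} we have $s(\nu_1)=s(\nu_0)$, so~\eqref{eq:F} yields
\[
\nu_+(E_1)-\nu_1(E_1)=(\nu_0-\nu_1)(E_1)=F_1(\nu_0).
\]
By~(E3), $\nu_0\notin\cSeq(\Psi_1)$. Thus $F_1(\nu_0)>0$ and $\nu_+\neq\nu_1$.
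\end{proof}

In physical terms this is the familiar minimum work principle: the sudden change
costs strictly more work per site than the quasi-static one, so the two processes
end at different energies.

%======================
\section{Proofs of Propositions~\ref{prop:dyn} and~\ref{prop:laws}}
\label{sec:proofs}
%======================

\subsection{Proof of Proposition~\ref{prop:dyn}}

This is Robinson's argument~\cite{Rob}, also used in~\cite{JPTb}; we include it
for completeness. Let $M=\sup_\tau\|\Phi_\tau\|_r$ and $A\in\fA_Y$ with
$Y\in\cF$. We take $\sigma\le\tau$, the other case being symmetric. The Dyson
series reads
\[
\alpha_{\Phi,\Lambda}^{\sigma\to\tau}(A)=\sum_{n\ge0}\ii^n
\int\limits_{\sigma\le t_n\le\cdots\le t_1\le\tau}\ \sum_{X_1,\dots,X_n\subset\Lambda}
[\Phi_{t_n}(X_n),\cdots[\Phi_{t_1}(X_1),A]\cdots]\,\dd t_1\cdots\dd t_n.
\]
Drop the restriction to $\Lambda$ and fix the sizes $|X_j|=k_j+1$. In a nonzero
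term, each $X_j$ meets $Y\cup X_1\cup\dots\cup X_{j-1}$, a set of at most
$m=|Y|+k_1+\dots+k_n$ sites. The norms of these terms therefore add up to at most
\[
\|A\|(2m)^n\prod_{j=1}^n\ \sum_{X\ni0,\ |X|=k_j+1}\|\Phi_{t_j}(X)\|.
\]
Since $m^n\le n!\,r^{-n}\e^{rm}$, the sum over all sizes is at most
$\|A\|\e^{r|Y|}n!\,(2M/r)^n$. The domain of integration has volume
$(\tau-\sigma)^n/n!$. So the unrestricted expansion converges absolutely when
$2M(\tau-\sigma)<r$, and is then the limit along $\cF$ of the restricted ones.

The maps $\alpha_{\Phi,\Lambda}^{\sigma\to\tau}$ are isometries, so convergence
extends to all $A\in\fA$. It extends to all $\sigma,\tau$ because
$\alpha_{\Phi,\Lambda}^{\sigma\to\tau}
=\alpha_{\Phi,\Lambda}^{\sigma\to\upsilon}\circ\alpha_{\Phi,\Lambda}^{\upsilon\to\tau}$
and a product of strongly convergent isometries converges strongly.\qed

\subsection{Proof of Proposition~\ref{prop:laws}}

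Let $C_n=\{0,\dots,n-1\}^d$. Both parts rest on the fact that most points of a
large cube are far from its boundary.

\begin{lem}\label{lem:average}
Let $f:\cF\to\rr$ be bounded, with $\lim_\Lambda f(\Lambda)=L$. For every integer
$\ell\ge1$,
\[
\lim_{n\to\infty}\frac1{n^d}\sum_{x\in C_n}f(C_{n\ell}-\ell x)=L.
\]
\end{lem}

\begin{proof}
Given $\epsilon>0$, choose $R$ so that $|f(\Lambda)-L|<\epsilon$ whenever
$\Lambda\supset\{-R,\dots,R\}^d$. This applies to $\Lambda=C_{n\ell}-\ell x$ for
all $x\in\{R,\dots,n-1-R\}^d$, and the proportion of such $x$ in $C_n$ tends
to~$1$.
\end{proof}

Consider the states $\omega_\tau^\Lambda=\omega\circ\alpha_{\Phi,\Lambda}^{0\to\tau}$
on $\fA$. Proposition~\ref{prop:dyn}, Relation~\eqref{eq:cov} and the translation
invariance of $\omega$ give
\begin{equation}
\lim_\Lambda\omega_\tau^\Lambda=\omega_\tau\quad(\text{weak}^\ast),\qquad
\omega_\tau^\Lambda\circ\varphi^x=\omega_\tau^{\Lambda-x}.
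\label{eq:states}
\end{equation}

\medskip\noindent(1) For $\Theta\in\cBr$, set
$E_{\Theta,\Lambda}=\sum_{0\in X\subset\Lambda}\Theta(X)/|X|$. Then
$H_\Lambda(\Theta)=\sum_{x\in\Lambda}\varphi^x(E_{\Theta,\Lambda-x})$, and
$E_{\Theta,\Lambda}\to E_\Theta$ in norm. The function
$f(\Lambda)=\omega_\tau^\Lambda(E_{\Theta,\Lambda})$ is bounded by $\|\Theta\|_r$
and tends to $\omega_\tau(E_\Theta)$. By~\eqref{eq:states} and the lemma with
$\ell=1$,
\begin{equation}
\frac1{n^d}\,\omega_\tau^{C_n}(H_{C_n}(\Theta))
=\frac1{n^d}\sum_{x\in C_n}f(C_n-x)\longrightarrow\omega_\tau(E_\Theta)
\label{eq:energy}
\end{equation}
for every $\tau\in[0,1]$. Since $H_\Lambda(\Phi_\sigma)$ commutes with itself,
differentiating $\sigma\mapsto\omega_\sigma^\Lambda(H_\Lambda(\Phi_\sigma))$ gives
\[
\omega_\tau^\Lambda(H_\Lambda(\Phi_\tau))-\omega(H_\Lambda(\Phi_0))
=\int_0^\tau\omega_\sigma^\Lambda(H_\Lambda(\dot\Phi_\sigma))\,\dd\sigma.
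\]
Take $\Lambda=C_n$ and divide by $n^d$. The integrand is then bounded by
$\sup_\sigma\|\dot\Phi_\sigma\|_r$, and the claim follows from~\eqref{eq:energy}
and bounded convergence.

\medskip\noindent(2) Fix $\ell$. The cube $\Lambda=C_{n\ell}$ is the disjoint
union of the blocks $C_\ell+\ell x$, $x\in C_n$. Unitary invariance of the
entropy, subadditivity and~\eqref{eq:states} give, in this order,
\[
S_\Lambda(\omega)=S_\Lambda(\omega_\tau^\Lambda)
\le\sum_{x\in C_n}S_{C_\ell+\ell x}(\omega_\tau^\Lambda)
=\sum_{x\in C_n}S_{C_\ell}(\omega_\tau^{\Lambda-\ell x}).
\]
The function $S_{C_\ell}$ is bounded and weak$^\ast$ continuous, because
$\fA_{C_\ell}$ is finite dimensional. Dividing by $n^d$ and applying the lemma to
$f(\Lambda)=S_{C_\ell}(\omega_\tau^\Lambda)$, we get
$\ell^ds(\omega)\le S_{C_\ell}(\omega_\tau)$. Now divide by $\ell^d$ and let
$\ell\to\infty$.\qed

\bigskip
The proofs of Theorems~\ref{thm:main} and~\ref{thm:nogo} are complete. We record
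two by-products.

\medskip\noindent{\bf Remark 1.}
The proof of Part~(2) applies equally to the inverse $\alpha_\Phi^{\tau\to0}$, so
that in fact $s(\omega_\tau)=s(\omega)$. Hence~\eqref{eq:F} gives
$F_\tau(\rho_{T,\tau})=(\rho_{T,\tau}-\nu_\tau)(E_\tau)+s(\nu_\tau)-s(\nu_0)$ even
if $\Psi$ is only continuous. Together with the step (ii)$\Rightarrow$(iii)
above, this identity also yields Proposition~4.4 and Theorem~4.5
of~\cite{JPTb}.

\medskip\noindent{\bf Remark 2.}
Let $\mathcal B_{\mathrm{sd}}$ be the class of interactions with
$\sum_{X\ni0}\|\Phi(X)\|<\infty$ for which the closure of the derivation
$A\mapsto\sum_X\ii[\Phi(X),A]$, defined on local observables, generates a
$C^\ast$-dynamics $\alpha_\Phi$. The introduction of~\cite{JPSa} asks which of
these interactions conserve the specific entropy. All of them do. Indeed, along
any sequence $\Lambda_n\supset\{-n,\dots,n\}^d$ the finite-volume generators
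converge on the local observables, which form a core. The Trotter--Kato theorem
gives $\alpha^t_{\Phi,\Lambda_n}\to\alpha^t_\Phi$ strongly. Since the sequence is
arbitrary, convergence holds along $\cF$, and the proof of Part~(2) applies to
$\alpha_\Phi^t$ and $\alpha_\Phi^{-t}$.

%======================
\appendix
\section{Glossary of notation}
\label{app:glossary}
%======================

\begin{itemize}
\itemsep0em
\item $\cF$: the finite subsets of $\zz^d$.
\item $\fA_X$, $X\in\cF$: the tensor product over $x\in X$ of copies of a fixed
full matrix algebra. Elements of $\bigcup_X\fA_X$ are called local, and $\fA$ is
the norm completion of this union.
\item $\varphi^x$: translation by $x\in\zz^d$. The states on $\fA$ that are
invariant under all $\varphi^x$ form the set $\cSI$.
\item Interaction: a family of self-adjoint $\Phi(X)\in\fA_X$ with
$\Phi(\emptyset)=0$ and $\varphi^x(\Phi(X))=\Phi(X+x)$. For fixed $r>0$, it belongs
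to $\cBr$ if $\|\Phi\|_r=\sum_{X\ni0}\e^{r(|X|-1)}\|\Phi(X)\|$ is finite.
\item $H_\Lambda(\Phi)=\sum_{X\subset\Lambda}\Phi(X)$ and
$E_\Phi=\sum_{X\ni0}\Phi(X)/|X|$: the local Hamiltonian and the specific energy.
Both are bounded linear functions of $\Phi\in\cBr$.
\item $P(\Phi)=\lim_n n^{-d}\log\operatorname{tr}\e^{-H_{C_n}(\Phi)}$: the
pressure. Here $C_n=\{0,\dots,n-1\}^d$.
\item $S_X(\mu)=-\operatorname{tr}(\mu_X\log\mu_X)$, where $\mu_X$ is the density
matrix of the restriction of the state $\mu$ to $\fA_X$.
\item $s(\mu)=\lim_n n^{-d}S_{C_n}(\mu)$: the specific entropy of $\mu\in\cSI$.
\item $s(\mu|\nu)$: the limit of
$|\Lambda|^{-1}\operatorname{tr}\mu_\Lambda(\log\mu_\Lambda-\log\nu_\Lambda)$
along centered cubes, when it exists.
\item $\alpha_\Phi^t(A)=\lim_\Lambda\e^{\ii tH_\Lambda(\Phi)}A\e^{-\ii tH_\Lambda(\Phi)}
=\alpha_{t\Phi}^{0\to1}(A)$: the dynamics of a time-independent $\Phi$.
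Interactions with the same dynamics are called physically equivalent.
\end{itemize}

\end{document}
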